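# A graded Hopf algebra has a polynomial realization if and only if it is free as an algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo constructed polynomial realizations of the natural Hopf algebras of free nonsymmetric operads and of some of their quotients. We determine all graded Hopf algebras that have a polynomial realization in his sense: over any field, they are exactly the connected ones that are free as associative algebras. Coloured totally ordered alphabets always suffice, and we compute the least number of colours for a quasi-symmetric realization. For the natural Hopf algebra of every graded, finitely factorizable operad we give a closed formula with nonnegative integer coefficients. We also determine the kernel of the length map of the double tensor Hopf algebra, answering a question of Giraudo.

## 1. Introduction

Throughout, $\Bbbk$ is an arbitrary field and gradings are by $\mathbb N$. An *embedding* is an injective morphism of graded Hopf algebras. *Free* always means free as a unital associative algebra. Homogeneous components may be infinite-dimensional.

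### 1.1 Definitions

For a set $A$, let $R_n(A)$ be the space of possibly infinite linear combinations of words of length $n$ on $A$. Then $R(A)=\bigoplus_n R_n(A)$ is an algebra under concatenation. Write $\langle f,w\rangle$ for the coefficient of $w$ in $f$.

Define $R(A,B)$ in the same way from pairs of words $u\otimes v$, with $u\in A^*$ and $v\in B^*$. It contains $R(A)\otimes R(B)$. Separating the letters defines an algebra morphism
$$\theta:R(A\sqcup B)\to R(A,B),\qquad w\mapsto w_{|A}\otimes w_{|B}.$$

Following [G1, §2.2], a **polynomial realization** of a graded Hopf algebra $H$ consists of:

- a class of alphabets, which are sets equipped with relations;
- an associative operation $+$ on this class, which is the disjoint union on underlying sets;
- graded unital algebra morphisms $r_A:H\to R(A)$, one for each alphabet $A$.

One requires that $r_{\mathbb A}$ be injective for some alphabet $\mathbb A$, and that the *alphabet doubling* identity hold for all $A,B$:
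$$\theta\circ r_{A+B}=(r_A\otimes r_B)\circ\Delta. \tag{1}$$

Let $\mathcal O$ be a nonsymmetric set operad with unit $\mathbf 1$, and put $\mathcal O^+=\mathcal O\setminus\{\mathbf 1\}$. We always assume that $\mathcal O$ is *graded* and *finitely factorizable*. This means that there is a degree $\mathcal O\to\mathbb N$, additive under composition and zero only on $\mathbf 1$, and that each $x$ has finitely many factorizations $x=y[x_1,\dots,x_k]$. The **natural Hopf algebra** $\mathbf N(\mathcal O)$ is the free algebra on symbols $E_x$, $x\in\mathcal O^+$, with $E_{\mathbf 1}=1$ and
$$\Delta E_x=\sum_{x=y[x_1,\dots,x_k]}E_y\otimes E_{x_1}\cdots E_{x_k}.$$

### 1.2 Previous results

Polynomial realizations have been constructed family by family; see [DHT, NT, FNT, F2].

The main theorem of Giraudo [G1, §4.3] realizes $\mathbf N(\mathfrak T(S))$ in characteristic zero, where $\mathfrak T(S)$ is the free operad on a signature $S$. His alphabets carry a root relation, decoration relations, and one binary relation for each child position. He deduces a realization of $\mathbf N(\mathfrak T(S)/{\equiv})$ when the congruence $\equiv$ has finite classes and preserves the number of nodes. To my knowledge, this is the most general earlier realization theorem for natural Hopf algebras. The sequel [G2] constructs new bases in the free case.

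Giraudo also studies a simpler *length map*, with values in coloured word quasi-symmetric functions. It is not injective in general. He asks when it is injective, and for its kernel in the case of interstice operads [G1, §6].

Three structural results are related to ours.

- Foissy [F1] showed that connected graded Hopf algebras of finite type that are both free and cofree are determined by their Hilbert series.
- Andrews, Gagnon, Gélinas, Schlums and Zabrocki [AGGSZ] characterized the existence of embeddings between free *cocommutative* connected graded Hopf algebras over $\mathbb C$ by the dimensions of their primitive spaces.
- Hopf subalgebras, and even one-sided coideal subalgebras, of free connected graded Hopf algebras are free [SW].

### 1.3 New results

For a set $D$ of colours, let $\mathbf W_D$ be the Hopf algebra of $D$-coloured word quasi-symmetric functions, recalled in §2. It is realized on the alphabets $D\times L$, with $L$ totally ordered. For one colour it is the usual $\mathbf{WQSym}$.

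**Theorem A.** *For a graded Hopf algebra $H$ over any field, the following are equivalent.*

1. *$H$ has a polynomial realization.*
2. *$H$ is connected and free.*
3. *$H$ embeds in $\mathbf W_D$ for some set $D$.*

The implication (2)⇒(1) contains the existence statements of [G1] and covers every $\mathbf N(\mathcal O)$. The converse shows that no larger class of Hopf algebras can be realized. It is not an instance of the theorems on Hopf subalgebras, because a realization does not come with an ambient Hopf algebra. Finally, (1)⇒(3) shows that colours and a total order always suffice.

Let $p_n(H)$ be the dimension of the space $\operatorname{Prim}_n H$ of primitive elements of degree $n$. Let $b_n$ be the number of ordered set partitions of an $n$-set, and define $\pi_n$ by
$$\sum_{n\ge1}\pi_nt^n=1-\Big(\sum_{n\ge0}b_nt^n\Big)^{-1}=t+2t^2+8t^3+48t^4+368t^5+\cdots.$$

**Theorem B.** *Let $|D|=c$ be finite. A connected graded Hopf algebra $H$ embeds in $\mathbf W_D$ if and only if it is free and $p_n(H)\le c^n\pi_n$ for all $n\ge1$.*

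Thus, for free $H$, the least number of colours is
$$\operatorname{col}(H)=\Big\lceil\,\sup_{n\ge1}\big(p_n(H)/\pi_n\big)^{1/n}\Big\rceil,$$
where the value $\infty$ means that no finite set of colours works. The case $c=1$ says exactly which Hopf algebras are isomorphic to graded Hopf subalgebras of $\mathbf{WQSym}$. Neither cocommutativity nor cofreeness of $H$ is assumed.

The embeddings in Theorems A and B are constructed recursively. For operads there is also a closed formula, which may use more colours.

A *factorization tree* of $x\in\mathcal O$ is a term of the free operad $\mathfrak T(\mathcal O^+)$ that evaluates to $x$. "Node" means internal node, and $t_\nu$ denotes the decoration of the node $\nu$ of $t$. A labelling of the nodes by a totally ordered set is *increasing* if each node has a strictly smaller label than its child nodes.

A *code* is a choice of words $\omega(x)\in D^{\deg x}$, for $x\in\mathcal O^+$, such that distinct sequences $(x_1,\dots,x_k)$ have distinct concatenations $\omega(x_1)\cdots\omega(x_k)$. Write $\omega(x)_l$ for the word obtained from $\omega(x)$ by replacing each letter $d$ by $(d,l)$.

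**Theorem C.** *For every graded, finitely factorizable operad $\mathcal O$ and every code $\omega$, the formula*
$$r_{D\times L}(E_x)=\sum_{\substack{t\text{ factorization}\\ \text{tree of }x}}\ \ \sum_{\substack{\ell:\ \mathrm{nodes}(t)\to L\\ \text{increasing}}}\ \ \prod_{\nu\text{ in preorder}}\omega(t_\nu)_{\ell(\nu)} \tag{2}$$
*defines a polynomial realization of $\mathbf N(\mathcal O)$ that factors through $\mathbf W_D$. The map $r_{D\times L}$ is injective for every nonempty $L$.*

*A code always exists. One with $c\ge1$ colours exists whenever $\sum_{x\in\mathcal O^+}c^{-\deg x}\le1$.*

In §5 we also show that $\operatorname{col}\mathbf N(\mathcal O)=s$ whenever $\mathcal O$ is generated by $s$ elements of degree one and arity at most two. In §6 we answer Giraudo's question on the length map (Theorem D).

## 2. Preliminaries

For connected $H$, put $H^+=\bigoplus_{n\geq1}H_n$. Let $\bar\Delta h=\Delta h-h\otimes1-1\otimes h$ for $h\in H^+$. We write $T(V)$ for the tensor algebra. The following lemma is standard.

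**Lemma 1.** *Let $H$ be a connected graded algebra and $V$ any graded complement of $(H^+)^2$ in $H^+$. Then $T(V)\to H$ is surjective. It is bijective if and only if $H$ is free.*

*Proof.* Surjectivity follows by induction on the degree, and bijectivity implies freeness. Suppose $H$ is free on a set $Y$. After subtracting scalars we may assume $Y\subset H^+$, so that $H^+$ is the ideal generated by $Y$. Hence $V^{\otimes k}\to (H^+)^k/(H^+)^{k+1}$ is bijective for all $k$. Considering the component of lowest tensor length shows that no nonzero element of $T(V)$ maps to zero. ∎

We now recall $\mathbf W_D$; see [NT, BZ] for one colour and [G1, §5.1] for the coloured polynomials.

Let $L$ be totally ordered. A letter $(d,l)\in D\times L$ has *colour* $d$ and *level* $l$. The relations on this alphabet record the colours and the order of the levels. The sum of $D\times L$ and $D\times L'$ is $D\times(L+L')$, where every element of $L$ precedes every element of $L'$.

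The *packing* $\operatorname{pack}(w)$ of a word keeps its colours and replaces its distinct levels, in increasing order, by $1,\dots,k$. For a packed word $u$, put
$$M_u(L)=\sum_{w\in(D\times L)^*,\ \operatorname{pack}(w)=u}w .$$
Let $u_{\le i}$ and $u_{>i}$ be the subwords formed by the letters of level $\le i$ and $>i$. Let $\max u$ be the largest level, or $0$ if $u$ is empty.

The product $M_u(L)M_v(L)$ is the sum of $M_w(L)$ over the packed words $w=w'w''$ with $\operatorname{pack}(w')=u$ and $\operatorname{pack}(w'')=v$. Sorting words by the number $i$ of their distinct levels that lie in $L$ gives
$$\theta M_u(L+L')=\sum_{i=0}^{\max u}M_{u_{\le i}}(L)\otimes M_{\operatorname{pack}(u_{>i})}(L').$$

The $M_u(\mathbb N)$ are linearly independent. These two formulas therefore make the span $\mathbf W_D$ of the symbols $M_u$ a connected graded Hopf algebra, and $f\mapsto f(L)$ is a polynomial realization of it. By restriction, **every graded Hopf subalgebra of $\mathbf W_D$ has a polynomial realization.** This proves (3)⇒(1) in Theorem A.

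The next lemma expresses the cofreeness of $\mathbf W_D$, proved for one colour in [BZ]. We include the usual triangularity argument.

**Lemma 2.** *Let $W=\mathbf W_D$.*

*(a) If $|D|=c$ is finite, then $p_n(W)=c^n\pi_n$.*

*(b) For any $D$, if $z\in\bigoplus_{0<i<n}W_i\otimes W_{n-i}$ satisfies $(\bar\Delta\otimes\mathrm{id})z=(\mathrm{id}\otimes\bar\Delta)z$, then $z=\bar\Delta f$ for some $f\in W_n$.*

*Proof.* Since $z$ involves finitely many colours, we may assume that $D$ is finite in both parts. Let $(N_u)$ be the basis of the graded dual $W^*$ that is dual to $(M_u)$. Then $N_uN_v$ is the sum of $N_w$ over the shuffles $w$ of $u$ with $v$, after the levels of $v$ have been raised by $\max u$. Write $u/v$ for the concatenation of these two words.

Call a nonempty packed word *irreducible* if it is not of the form $u/v$ with $u,v$ nonempty. Every packed word is uniquely $u_1/\cdots/u_k$ with all $u_i$ irreducible: cut wherever all earlier levels are smaller than all later ones. Irreducibility ignores colours, and there are $b_n$ uncoloured packed words of length $n$. So there are $c^n\pi_n$ irreducible words of length $n$.

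The product $N_{u_1}\cdots N_{u_k}$ equals $N_{u_1/\cdots/u_k}$ plus terms whose level sequences are lexicographically larger. Hence $W^*$ is freely generated by the $N_u$ with $u$ irreducible. The primitive elements of $W_n$ form the annihilator of the decomposable elements of $W_n^*$. This proves (a).

For (b), view $z$ as a bilinear form on $(W^*)^+$. The hypothesis says that $z(\alpha\beta,\gamma)=z(\alpha,\beta\gamma)$. Define $f\in W_n$ by its values on the monomials of degree $n$ in the free generators:
$$f(g_1)=0,\qquad f(g_1\cdots g_k)=z(g_1,g_2\cdots g_k)\quad(k\ge2).$$
Then $f(\alpha\beta)=z(\alpha,\beta)$ for all nonempty monomials $\alpha,\beta$. That is, $\bar\Delta f=z$. ∎

## 3. A polynomial realization forces freeness

The idea is as follows. A relation in $H$ makes some generator a right linear combination of elements of lower degree, with coefficients in $R(B)$. This step is familiar from Cohn's weak algorithm [C]. Those coefficients need not come from $H$. We show, by an argument in the spirit of Milnor and Moore [MM], that each use of (1) lowers their degree by one.

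Fix a realization of $H$, with $r_{\mathbb A}$ injective. Since $H_0$ embeds in $R_0(\mathbb A)=\Bbbk$, the Hopf algebra $H$ is connected.

Let $\operatorname{res}:R(\mathbb A+B)\to R(B)$ be the algebra morphism that sets the letters of $\mathbb A$ to zero. The part of (1) of $\mathbb A$-degree zero reads
$$\operatorname{res}\circ\, r_{\mathbb A+B}=r_B. \tag{3}$$

For $0\le m<d$ and an alphabet $B$, define a subspace of $R_d(B)$ by
$$F^d_m(B)=r_B\big((H^+)^2\cap H_d\big)+\sum_{j=1}^{m}r_B(H_{d-j})\,R_j(B).$$
Products of subspaces mean finite sums of products.

**Lemma 3 (descent).** *Let $h\in H_d$ and $1\le m<d$. If $r_{\mathbb A+B}(h)\in F^d_m(\mathbb A+B)$, then $r_B(h)\in F^d_{m-1}(B)$.*

*Proof.* Subtracting an element of $(H^+)^2\cap H_d$ from $h$ does not affect the conclusion. So we may assume that there is a finite expansion
$$r_{\mathbb A+B}(h)=\sum_i r_{\mathbb A+B}(h_i)\,f_i, \tag{4}$$
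where $h_i\in H_{d-j_i}$, $f_i\in R_{j_i}(\mathbb A+B)$ and $1\le j_i\le m$. We may also assume that the $h_i$ with $j_i=m$ are linearly independent. Put
$$J=\sum_{j=0}^{m-1}r_B(H_{m-j})\,R_j(B).$$
This is the degree-$m$ part of the right ideal $r_B(H^+)R(B)$. We claim that $\operatorname{res}f_i\in J$ whenever $j_i=m$.

Let $\lambda$ be a finite linear combination of the functionals $\langle\,\cdot\,,u\rangle$, with $u\in\mathbb A^{d-m}$. The contraction $\lambda\otimes\mathrm{id}:R(\mathbb A,B)\to R(B)$ is well defined, and
$$(\lambda\otimes\mathrm{id})\big((1\otimes b)\Phi\big)=b\cdot(\lambda\otimes\mathrm{id})(\Phi). \tag{5}$$

Apply $(\lambda\otimes\mathrm{id})\circ\theta$ to (4). Every resulting term has degree $m$. By (1), the left side lands in $r_B(H_m)\subset J$. The $i$-th term on the right becomes
$$(\lambda\otimes\mathrm{id})\Big((r_{\mathbb A}\otimes r_B)(\Delta h_i)\cdot\theta f_i\Big).$$
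Now $\Delta h_i\in h_i\otimes1+H\otimes H^+$. By (5), the part in $H\otimes H^+$ contributes an element of $J$. What remains is
$$(\lambda\otimes\mathrm{id})\big((r_{\mathbb A}(h_i)\otimes1)\,\theta f_i\big).$$

If $j_i<m$, this vanishes, because $\deg h_i>d-m$. If $j_i=m$, only the part of $\theta f_i$ of $\mathbb A$-degree zero contributes, and that part is $1\otimes\operatorname{res}f_i$. Therefore
$$\sum_{i:\,j_i=m}\lambda\big(r_{\mathbb A}(h_i)\big)\operatorname{res}f_i\in J .$$

The finitely many $r_{\mathbb A}(h_i)$ in this sum are linearly independent. So their coefficients on some finite set of words are already linearly independent. We can thus choose $\lambda$ equal to $1$ on any one of them and $0$ on the others. This proves the claim.

Finally, (3) and (4) give $r_B(h)=\sum_i r_B(h_i)\operatorname{res}f_i$. The terms with $j_i<m$ lie in $F^d_{m-1}(B)$ by definition. The terms with $j_i=m$ lie in $r_B(H_{d-m})J$, which is contained in $F^d_{m-1}(B)$ because $d-m$ and $m$ are both positive. ∎

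**Proof of (1)⇒(2) in Theorem A.** Put $A_1=\mathbb A$ and $A_{k+1}=\mathbb A+A_k$. By (3), every $r_{A_k}$ is injective. Applying Lemma 3 exactly $d-1$ times, and then the injectivity of $r_{\mathbb A}$, gives
$$h\in H_d\ \text{ and }\ r_{A_d}(h)\in F^d_{d-1}(A_d)\quad\Longrightarrow\quad h\in(H^+)^2. \tag{6}$$

Let $V$ be a graded complement of $(H^+)^2$ in $H^+$, with homogeneous basis $X$. It suffices to show that multiplication $V\otimes H\to H^+$ is injective. Indeed, $T(V)\to H$ is then injective by induction on the degree.

Suppose that $\sum_{x\in X}x\,q_x=0$ is a nontrivial finite relation, homogeneous of degree $n$. Choose $x_0$ of largest degree $d$ with $q_{x_0}\neq0$, and put $r=r_{A_d}$. Choose a word $w$ of length $n-d$ such that $\langle r(q_{x_0}),w\rangle\ne0$.

Apply $r$ to the relation, and then the operator $f\mapsto fw^{-1}:=\sum_u\langle f,uw\rangle u$. This gives
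$$\sum_{\deg x=d}\langle r(q_x),w\rangle\,r(x)+\sum_{\deg x<d}r(x)\,\big(r(q_x)w^{-1}\big)=0 .$$
Hence
$$v=\sum_{\deg x=d}\langle r(q_x),w\rangle\, x$$
is a nonzero element of $V_d$ with $r(v)\in F^d_{d-1}(A_d)$. By (6), $v\in(H^+)^2$, a contradiction. ∎

In particular, every graded Hopf subalgebra of $\mathbf W_D$ is free. We use this in the next section.

## 4. Constructing the embeddings

Let $H$ be connected and free. Let $H^{(n)}$ be the subalgebra generated by $H_1,\dots,H_n$, with $H^{(0)}=\Bbbk$. It is a graded Hopf subalgebra. By Lemma 1, it is free on $V_1\oplus\dots\oplus V_n$ for any choice of complements $V_i$ of $(H^+)^2\cap H_i$ in $H_i$. We build an embedding one degree at a time, as is done for isomorphisms in [F1].

**Lemma 4 (extension).** *Let $\varphi:H^{(n-1)}\to\mathbf W_D$ be an embedding. Put $P=\operatorname{Prim}_nH$ and $P_0=P\cap H^{(n-1)}$. If*
$$\dim P/P_0\le\dim\big(\operatorname{Prim}_n\mathbf W_D/\varphi(P_0)\big), \tag{7}$$
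*then $\varphi$ extends to an embedding $H^{(n)}\to\mathbf W_D$.*

*Proof.* The degree-$n$ part of $H^{(n-1)}$ is $(H^+)^2\cap H_n$. Choose decompositions
$$P=P_0\oplus P_1,\qquad H_n=H^{(n-1)}_n\oplus P_1\oplus Q,$$
and take $V_n=P_1\oplus Q$.

*Definition of the extension.* By (7), we can map $P_1$ injectively into a complement of $\varphi(P_0)$ in $\operatorname{Prim}_n\mathbf W_D$. This makes $\varphi$ injective on $P$.

Let $q$ run over a basis of $Q$. The element $z=(\varphi\otimes\varphi)\bar\Delta q$ is already defined, and by coassociativity it satisfies the hypothesis of Lemma 2(b). Choose $\varphi(q)$ of degree $n$ with $\bar\Delta\varphi(q)=z$.

By freeness, these choices extend $\varphi$ to a graded algebra morphism on $H^{(n)}$. It commutes with $\Delta$ on generators, so it is a Hopf morphism.

*Injectivity in degree $n$.* Suppose $h\in H_n$ and $\varphi(h)=0$. Then $(\varphi\otimes\varphi)\bar\Delta h=0$. Since $\varphi$ is injective in degrees below $n$, we get $\bar\Delta h=0$. So $h\in P$, and therefore $h=0$.

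*Injectivity in all degrees.* The image $G=\varphi(H^{(n)})$ is a graded Hopf subalgebra of $\mathbf W_D$, so it is free by §3. It is generated in degrees at most $n$, and $\varphi:H_i\to G_i$ is bijective for $i\le n$. Thus $\varphi$ maps $V_1\oplus\dots\oplus V_n$ bijectively onto a graded complement of $(G^+)^2$ in $G^+$. By Lemma 1, this complement generates $G$ freely. Hence $\varphi:H^{(n)}\to G$ is an isomorphism. ∎

**Proof of Theorem B.** The conditions are necessary by §3 and Lemma 2(a). Conversely, assume that they hold, and that $H^{(n-1)}$ has been embedded by $\varphi$. We have
$$\dim P\le\dim\operatorname{Prim}_n\mathbf W_D<\infty,\qquad \dim\varphi(P_0)=\dim P_0 .$$
So (7) holds. By induction, Lemma 4 gives compatible embeddings of all the $H^{(n)}$, whose union is $H$. ∎

**Proof of (2)⇒(3) in Theorem A.** Choose disjoint sets $D_n$ of cardinality $p_n(H)$, and put $D_{\le n}=D_1\cup\dots\cup D_n$. Suppose that $H^{(n-1)}$ has been embedded in $\mathbf W_{D_{\le n-1}}\subset\mathbf W_{D_{\le n}}$.

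For $d\in D_n$, the packed word $(d,1)^n$ has a single level, so $M_{(d,1)^n}$ is primitive. These elements are linearly independent modulo $\mathbf W_{D_{\le n-1}}$. Thus (7) holds in $\mathbf W_{D_{\le n}}$, and Lemma 4 embeds $H^{(n)}$ there. Taking the union embeds $H$ in $\mathbf W_D$, with $D=\bigcup_nD_n$. This completes the proof of Theorem A. ∎

We record some elementary bounds:
$$n\,b_{n-1}\le b_n\le n^n\quad(n\ge1),\qquad \pi_n\ge2b_{n-1}\quad(n\ge2). \tag{8}$$
For the first, insert a new largest letter anywhere in an uncoloured packed word of length $n-1$. The second holds because packed words of length $n$ have letters in $\{1,\dots,n\}$. For the third, append the letter $1$ to a packed word of length $n-1$, with or without first raising all its levels by one. The resulting words are distinct and irreducible.

**Corollary 5.** *A connected free $H$ embeds in $\mathbf W_D$ for some finite $D$ if and only if $\dim H_n\le C^n n!$ for some constant $C$ and all $n$.*

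*Proof.* An embedding with $c$ colours gives $\dim H_n\le c^nb_n\le(ce)^nn!$. Conversely, (8) gives $\pi_n\ge(n-1)!\ge n!/2^n$. So Theorem B applies with any integer $c\ge2C$. ∎

## 5. Natural Hopf algebras of operads

### 5.1 Proof of Theorem C

*The formula is well defined.* Each $x$ has finitely many factorization trees. Indeed, the only factorization tree of $\mathbf 1$ is the leaf. For $x\ne\mathbf 1$, a factorization tree consists of a factorization $x=y[x_1,\dots,x_k]$ with $y\ne\mathbf 1$, together with factorization trees of the $x_i$. Since $\deg x_i<\deg x$, induction applies.

Write $w(t,\ell)$ for the word in (2). A labelling $\ell$ factors uniquely as a surjection onto some $\{1,\dots,k\}$ followed by an increasing injection into $L$. Hence the right side of (2) is $\varphi(E_x)(L)$, where
$$\varphi(E_x)=\sum_{t}\ \sum_{k\ge0}\ \sum_{\substack{\ell\text{ increasing,}\\ \text{onto }\{1,\dots,k\}}}M_{w(t,\ell)}\in\mathbf W_D .$$
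This finite sum is homogeneous of degree $\deg x$. Extend $\varphi$ multiplicatively, and put $r_{D\times L}(h)=\varphi(h)(L)$.

*Alphabet doubling.* Let $t$ be increasingly labelled by $L+L'$. The nodes labelled in $L$ form a set closed under taking ancestors. So the labelled term decomposes uniquely as
$$t=t_0[t_1,\dots,t_k],$$
where $t_0$ is increasingly labelled by $L$ and $t_1,\dots,t_k$ are increasingly labelled by $L'$. Any of these terms may be a leaf. Conversely, every such tuple gives an increasingly labelled term.

The preorder of $t$ restricts to the preorder of $t_0$. On the remaining nodes, it restricts to the preorders of $t_1,\dots,t_k$ in succession. Therefore
$$\theta\,w(t,\ell)=w(t_0,\ell_0)\otimes w(t_1,\ell_1)\cdots w(t_k,\ell_k).$$

If $t_0,t_1,\dots,t_k$ evaluate to $y,x_1,\dots,x_k$, then $t$ evaluates to $y[x_1,\dots,x_k]$. Grouping the terms by these values gives
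$$\theta\, r_{D\times(L+L')}(E_x)=\sum_{x=y[x_1,\dots,x_k]}r_{D\times L}(E_y)\otimes r_{D\times L'}(E_{x_1}\cdots E_{x_k}).$$
This is (1) on generators, so (1) holds everywhere. Taking $L=L'=\mathbb N$ shows that $\varphi$ is a Hopf morphism.

*Injectivity.* Fix $l\in L$ and set all letters of other levels to zero. For $x\ne\mathbf 1$, only the tree with one node survives in (2). Thus $E_{x_1}\cdots E_{x_k}$ is sent to $\omega(x_1)_l\cdots\omega(x_k)_l$. These words are distinct because $\omega$ is a code.

*Existence of codes.* One can always take $D=\mathcal O^+$ and $\omega(x)=x^{\deg x}$.

If $\sum_xc^{-\deg x}\le1$, we use Kraft's classical construction with $|D|=c$. There are finitely many elements of each degree, so we can list $\mathcal O^+$ by nondecreasing degree. On reaching $x$ of degree $n$, the words $\omega(y)$ already chosen are prefixes of at most $\sum_yc^{\,n-\deg y}<c^n$ words of length $n$. Choose $\omega(x)$ among the others. The resulting family is prefix-free, so it is a code. ∎

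**Example.** The associative operad has one element $\alpha_n$ of arity $n+1$ and degree $n$ for each $n\ge0$. Its suboperad $\{\alpha_n:n\neq1\}$ is outside the scope of [G1]. Indeed, $\alpha_2$ and $\alpha_3$ are indecomposable. In a presentation preserving the number of nodes they would each have one node, and $\alpha_6$ would then have both three nodes and two. Theorem C applies to this operad with $\omega(\alpha_n)=0^{n-1}1$.

### 5.2 The number of colours

**Corollary 6.**

*(a) $\operatorname{col}\mathbf N(\mathcal O)$ is finite if and only if, for some $C$, the operad has at most $C^nn!$ elements of each degree $n$. This includes all finitely generated $\mathcal O$.*

*(b) If $\mathcal O$ is generated by $s\ge1$ distinct elements of degree one and arity at most two, then $\operatorname{col}\mathbf N(\mathcal O)=s$.*

*(c) For the free operad on $s\geq1$ generators of arity $m\ge3$, more than $s$ colours are needed.*

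*Proof.* (a) Necessity follows from Corollary 5. Conversely, summing over the compositions of $n$ gives $\dim\mathbf N(\mathcal O)_n\le2^{n-1}C^nn!$, and Corollary 5 applies again. The number of terms with at most $n$ nodes on a finite signature grows at most exponentially, which gives the last assertion.

(b) Since $p_1=s$, at least $s$ colours are needed. For the upper bound, we first reduce to a free binary operad.

Let $S$ be the generating set. Sending $E_x$ to the sum of the $E_t$, over the $S$-terms $t$ evaluating to $x$, embeds $\mathbf N(\mathcal O)$ in $\mathbf N(\mathfrak T(S))$ [G1, §3.2]. This works over any field. Grouping the decompositions $t=t_0[t_1,\dots,t_k]$ by their values proves compatibility with $\Delta$, and distinct basis elements have images with disjoint nonempty supports.

Next, give every node two children by adding leaves on its right. This is injective on terms. It commutes with the coproduct, which is a sum over the ancestor-closed sets of nodes. So it suffices to treat $H=\mathbf N(\mathfrak T(S))$ with $s$ binary generators.

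In this case $\dim H_n=s^n\binom{2n-1}{n}$ [G1, §3.1]. We check that $p_n(H)\le s^n\pi_n$.

- For $n=1$, we have $p_1=s$.
- For $n=2$, we have $\bar\Delta E_{a\circ_1b}=E_a\otimes E_b$ for $a,b\in S$. So $p_2\le3s^2-s^2=2s^2$.
- For $n=3$, the component of $\bar\Delta E_{a\circ_i(b\circ_1e)}$ in $H_2\otimes H_1$ is $E_{a\circ_ib}\otimes E_e$, for $a,b,e\in S$ and $i=1,2$. So $p_3\le10s^3-2s^3=8s^3$.
- For $n=4$, we have $\binom74=35\le48$.
- For $n\ge5$, we have $\binom{2n-1}{n}\le2b_{n-1}\le\pi_n$. At $n=5$ the first inequality reads $126\le150$. From $n$ to $n+1$, its left side grows by a factor less than $4$, and its right side by a factor at least $n$, by (8).

Theorem B now applies.

(c) Here $\dim H_2=(m+1)s^2$ and $\dim(H_1\otimes H_1)=s^2$. So $p_2\ge ms^2>s^2\pi_2$. ∎

In particular, the natural Hopf algebra of the free operad on one binary generator embeds in the ordinary $\mathbf{WQSym}$. Likewise, the double tensor Hopf algebra on $s$ letters, described below, embeds in $\mathbf W_D$ with $|D|=s$. Both are therefore realized on Giraudo's alphabet of lengths. His own map on that alphabet is not injective for the first, nor for the second when $s\ge2$.

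## 6. The kernel of the length map

Let $\mathcal O=\mathfrak T(S)/{\equiv}$, where $\equiv$ has finite classes and preserves the number of nodes. Giraudo's length map is the algebra morphism $\rho:\mathbf N(\mathcal O)\to R(S\times\mathbb N)$ given by
$$\rho(E_x)=\sum_{t\in x}\ \sum_{\ell\text{ increasing}}\ \prod_{\nu\text{ in preorder}}(t_\nu,\ell(\nu)).$$

Let $\mathcal T$ be the vector space whose basis is the set of nonempty planar rooted trees with vertices decorated by $S$. Define a linear map $\tau:\Bbbk\mathcal O^+\to\mathcal T$ by
$$\tau(x)=\sum_{t\in x}(t\text{ with its leaves erased}).$$
We identify $\Bbbk\mathcal O^+$ with the span of the generators $E_x$.

For a binary signature $S$, the *interstice operad* $\mathsf{Int}(S)$ identifies two terms when their decorations read the same in infix order. Its elements are the words on $S$. Its natural Hopf algebra is the double tensor Hopf algebra of [EP]; see [G1, §5.4].

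**Theorem D.** *The kernel of $\rho$ is the two-sided ideal generated by $\ker\tau$. In particular, $\rho$ is injective if and only if $\tau$ is.*

*If $\mathcal O=\mathsf{Int}(S)$ and $\operatorname{char}\Bbbk\neq2$, this ideal is generated by the elements*
$$\sum_{\sigma\in\mathfrak S_{2k}}\operatorname{sgn}(\sigma)\,E_{s_{\sigma(1)}\cdots s_{\sigma(2k)}},\qquad k\ge1,\quad s_1,\dots,s_{2k}\in S\text{ distinct}.$$

*Proof.* The tensor algebra $T(\mathcal T)$ has the decorated planar forests as a basis. We have $\rho=\iota\circ T(\tau)$, where $\iota$ sends a forest to the sum of the preorder words of its increasing labellings.

The map $\iota$ is injective; compare [FNT] and [G1, §5.2]. Indeed, labelling each vertex by its depth gives the unique monomial of $\iota(f)$ with lexicographically least level sequence, and this monomial determines the forest $f$. So $\ker\rho=\ker T(\tau)$, which is the ideal generated by $\ker\tau$.

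Now let $\mathcal O=\mathsf{Int}(S)$ and $U=\Bbbk S$. Write $\tau_n$ for the restriction of $\tau$ to $U^{\otimes n}$. Let $B_a$ graft a forest on a new root decorated by $a$, and let $\tau$ send the empty word to the empty forest. Choosing the root of a binary term gives
$$\tau(u)=\sum_{u=v\,a\,w,\ a\in S}B_a\big(\tau(v)\tau(w)\big).$$

Let $\gamma$ move the last tensor factor to the front. Separate the trees according to the number of children of the root and the sizes of their subtrees. For $n\geq2$, an element $f\in U^{\otimes n}$ then lies in $\ker\tau_n$ if and only if both of the following hold:
$$(\mathrm{id}\otimes\tau_{n-1})(f+\gamma f)=0, \tag{9}$$
$$(\tau_i\otimes\mathrm{id}\otimes\tau_j)f=0\qquad\text{for all }i,j\ge1\text{ with }i+j=n-1. \tag{10}$$

We show by induction that $\ker\tau_n$ is zero for odd $n$, and is the space of antisymmetric tensors for even $n$. The case $n=1$ is clear, and $n=2$ follows from (9).

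If $n\ge3$ is odd, then $\tau_1$ and $\tau_{n-2}$ are injective. So (10) with $i=1$ gives $f=0$.

Let $n\ge4$ be even and $f\in\ker\tau_n$. Since $\tau_{n-1}$ is injective, (9) gives $\gamma f=-f$. By (10) with $i=1$, the tensor $f$ is antisymmetric in its last $n-2\ge2$ factors. The $n$-cycle $\gamma$ and the transposition of the last two positions are odd permutations that generate $\mathfrak S_n$, and both negate $f$. So $f$ is antisymmetric.

Conversely, let $f$ be antisymmetric, with $n\geq4$ even. Then $\gamma f=-f$, which gives (9). In (10), one of $i,j$ is even, and $f$ is antisymmetric in the corresponding block of factors. So (10) holds by induction.

Since $\operatorname{char}\Bbbk\neq2$, the antisymmetric tensors are spanned by the antisymmetrizations of words with distinct letters. This gives the stated generators. ∎

## References

- **[AGGSZ]** N. Andrews, L. Gagnon, F. Gélinas, E. Schlums, M. Zabrocki, *When are Hopf algebras determined by integer sequences?*, arXiv:2505.06941.
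- **[BZ]** N. Bergeron, M. Zabrocki, *The Hopf algebras of symmetric functions and quasisymmetric functions in non-commutative variables are free and cofree*, arXiv:math/0509265.
- **[C]** P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.
- **[DHT]** G. Duchamp, F. Hivert, J.-Y. Thibon, *Noncommutative symmetric functions VI: free quasi-symmetric functions and related algebras*, Internat. J. Algebra Comput. 12 (2002).
- **[EP]** K. Ebrahimi-Fard, F. Patras, *Cumulants, free cumulants and half-shuffles*, Proc. R. Soc. A 471 (2015).
- **[F1]** L. Foissy, *Free and cofree Hopf algebras*, arXiv:1010.5402.
- **[F2]** L. Foissy, *Realizations of Hopf algebras of graphs by alphabets*, arXiv:1905.10203.
- **[FNT]** L. Foissy, J.-C. Novelli, J.-Y. Thibon, *Polynomial realizations of some combinatorial Hopf algebras*, arXiv:1009.2067.
- **[G1]** S. Giraudo, *Polynomial realizations of Hopf algebras built from nonsymmetric operads*, arXiv:2406.12559.
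- **[G2]** S. Giraudo, *Fundamental and homogeneous bases of Hopf algebras built from nonsymmetric operads*, arXiv:2507.02165.
- **[MM]** J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).
- **[NT]** J.-C. Novelli, J.-Y. Thibon, *Polynomial realizations of some trialgebras*, arXiv:math/0605061.
- **[SW]** *A generalization of the Shirshov–Witt theorem*, arXiv:2612.08758.
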